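\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.3in]{geometry}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}\newcommand{\law}{\mathcal L}
\newcommand{\good}{\mathcal G}
\DeclareMathOperator{\Cov}{Cov}

\title{The Spatial Coalescent of a Locally Regulated Population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the genealogy of a population on the two-dimensional torus whose
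individuals follow Brownian motions, reproduce at random, and suffer a mortality
proportional to the density of their immediate neighbours. As the population size
tends to infinity and the range of competition tends to zero, the spatial ancestry
of a sample from the stationary population converges in total variation. This holds
for every sample size and every strength of competition.

The limit is sampling consistent and does not depend on the competition kernel. On
bounded time intervals its law is equivalent to that of the Brownian spatial Kingman
coalescent, even for an infinite sample. Nevertheless it is not Markovian, and its
lineages are not Brownian motions. We compute their leading deviation from Brownian
motion, which determines the strength of competition.

The main tool is a stability theorem for general Moran models: two mortality rules
give nearly the same genealogy if their difference averages out along neutral
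lineages.
\end{abstract}

\maketitle

\section{Introduction}

Neighbours in a spatial population tend to be related, and they also compete.
Felsenstein \cite{Fel} observed that the second fact cannot be ignored in a theory of
the first: in a two-dimensional habitat, individuals that move and reproduce
independently gather in clumps. The accepted remedy is \emph{local regulation}, by
which crowded individuals die faster \cite{BP,BDE,Eth}. It makes genealogies hard to
study, because every lineage then moves through an environment created by its own
relatives.

Koepernik \cite{Koe} described the genealogies of stationary, constant size
populations with Brownian movement when there is no regulation. He classified the
sampling consistent Markov coalescents whose lineages are Brownian bridges between
mergers, and found that they all come from neutral models. He concluded that
regulated populations call for non-Markovian coalescents \cite[Section 1.7.1]{Koe}.
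Here we construct such a coalescent, in two dimensions and for competition of
vanishing range.

\subsection{The Population Model}

Let $E=\R^2/\Z^2$, with heat kernel $p_t$ and semigroup $P_t$ of standard Brownian
motion. A \emph{kernel} is a function $k=g*g$ on $\R^2$, where $g\ge0$ is smooth,
even, compactly supported and has integral one. Thus two individuals compete to the
extent that their zones of influence overlap. For small $\eps>0$ we regard
$k_\eps=\eps^{-2}k(\cdot/\eps)$ as a function on $E$. Fix $\gamma>0$.

\begin{definition}\label{def:model}
The \emph{regulated Moran model} with size $N$ and range $\eps$ consists of $N$
individuals at locations $x_1,\dots,x_N\in E$, which follow independent Brownian
motions. For $i\ne j$, individual $j$ is replaced by an offspring of $i$, born at
$x_i$, at rate $1+w_j/N$, where
\begin{equation}\label{eq:rates}
 w_j=\gamma\,(k_\eps*X)(x_j),\qquad X=\frac1N\sum_{i=1}^N\delta_{x_i}.
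\end{equation}
\end{definition}

In other words, on top of neutral resampling, $j$ dies at rate $w_j$ and a uniformly
chosen individual gives birth. The model has a unique stationary regime, whose law we
denote by $\P^{N,\eps}$. Let $Y^j_t$ be the location at time $-t$ of the ancestor of
the individual $j$ alive at time zero. Two lineages agree on an interval only after
they have merged, so the paths $Y^1,\dots,Y^n$ determine the genealogical tree of the
sample as well as its embedding in space.

Without competition, the lineages converge as $N\to\infty$ to Brownian motions run
forwards along a Kingman tree with pair merger rate two. By \cite[Section 1.5]{Koe}
this is the Brownian spatial Kingman coalescent, started from an infinite sample of
the stationary Fleming--Viot process. We denote its law by $\P^0$.

The limit $\eps\to0$ is singular. The two-dimensional Fleming--Viot process has no
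density, and the mean value of $k_\eps*X$ at a typical individual is
\[
 \int_0^\infty 2\e^{-2v}P_{2v}k_\eps(0)\dd v\sim\frac1\pi\log\frac1\eps .
\]
The death rates thus diverge, and they are dominated by very close relatives.

\subsection{The Regulated Spatial Coalescent}

Our main result is that the genealogy converges all the same. We only require
$N\eps^2\ge1$, so the range may be as small as the mean spacing between individuals.

\begin{theorem}\label{thm:main}
For every $\gamma>0$ there is an exchangeable law $\P^\gamma$ on
$C([0,\infty),E)^\N$, not depending on the kernel, with the following property. For
all $n\in\N$ and $T>0$, the law of $(Y^1_t,\dots,Y^n_t)_{t\le T}$ under $\P^{N,\eps}$
converges in total variation to its law under $\P^\gamma$ as $\eps\to0$, uniformly in
$N\ge\eps^{-2}$.
\end{theorem}

We call $\P^\gamma$ the \emph{regulated spatial coalescent}.

\begin{theorem}\label{thm:equiv}
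Let $\gamma>0$.
\begin{enumerate}
\item For every $T>0$, the laws of the whole family $(Y^j_t)_{j\in\N,\,t\le T}$ under
$\P^\gamma$ and $\P^0$ are mutually absolutely continuous.
\item Under $\P^\gamma$ there is almost surely a finite time by which all lineages
have merged.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item All mergers are binary, and the coalescent comes down from infinity at the
speed of Kingman's. The equilibrium distribution of the population,
$\lim_n\frac1n\sum_{j\le n}\delta_{Y^j_0}$, has the same almost sure properties as the
stationary Fleming--Viot process.
\item The locations of an $n$-sample have an almost everywhere positive density
$N^\gamma(x_1,\dots,x_n)$. The laws conditioned on these locations are, for almost
all locations, sampling consistent in the sense of \cite{Koe}: the next individual is
drawn with density $N^\gamma(x_1,\dots,x_n,\cdot)/N^\gamma(x_1,\dots,x_n)$.
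\end{enumerate}
\end{remark}

\subsection{Loss of the Markov Property}

Competition does not disappear in the limit. A lineage that moves away from the
relatives it has left behind is more likely to survive, and this can be measured.

\begin{theorem}\label{thm:markov}
Let $\gamma>0$. For $m\in2\pi\Z^2$ and $t=|m|^{-2}$, as $|m|\to\infty$,
\begin{equation}\label{eq:expansion}
 \E^\gamma\cos\big(m\cdot(Y^1_t-Y^1_0)\big)=\e^{-1/2}\big(1-c_*\gamma t+o(t)\big),
 \qquad c_*=\frac1\pi\int_0^1\!\!\int_0^{s/4}\frac{\e^z-1}{z}\dd z\dd s .
\end{equation}
The laws $\P^\gamma$, $\gamma\ge0$, are therefore distinct. For $\gamma>0$, the
lineage $Y^1$ is not a Markov process.
\end{theorem}

This confirms, for the present model, the prediction of non-Markovian genealogies in
\cite{Koe}. That prediction rested on the premise that lineages remain Brownian
bridges under any branching mechanism. For a sample of size one the premise says that
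$Y^1$ is a Brownian motion, so it fails here as well.

\subsection{Related Literature}

The spatial $\Lambda$-Fleming--Viot process \cite{BEV} avoids clumping by prescribing
a constant density. For populations whose density is regulated by the dynamics, see
the survey \cite{BG}. In lattice models at high density, single lineages satisfy a
central limit theorem \cite{BCD}, and the coalescence time of two distant lineages is
known on a logarithmic scale \cite{BDS}. In continuous space, Etheridge, Kurtz,
Letter, Ralph and Tsui \cite{EKLRT} give lookdown constructions for interactions of
fixed range, and describe single lineages when the limiting density is deterministic.
Logistic regulation of the total population size leads back to the coalescents of
\cite{Koe}; see \cite{GN}. Theorem~\ref{thm:main} gives the entire genealogy in a
two-dimensional limit where movement, genetic drift and pointwise regulation all
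persist.

Forwards in time, pointwise competition arises in one dimension as a limit of long
range contact processes \cite{MT}. In higher dimensions the scaling of \cite{DP}
leaves only a constant drift. Evans and Perkins \cite{EP} constructed historical
processes with pointwise competition between two different species. For bounded
selection, absolute continuity with respect to the neutral model follows from
Dawson's Girsanov formula \cite{Daw}, also at the level of genealogies \cite{DGP}.
The entropy bound behind it is not uniform in $\eps$.

We borrow several ideas. Removing a cutoff one scale at a time, with polynomial gains
against slowly diverging losses, goes back to Varadhan's treatment of planar
self-intersections \cite{Var}. For fixed $\eps$ we use a version of the ancestral
selection graph \cite{KN}. The density bounds combine the decomposition of \cite{DD}
with Nash's argument \cite{Nash} and Fisher's observation that selection increases
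mean fitness. The absolute continuity of time marginals in \cite{MRS} is an analogue
of Theorem~\ref{thm:equiv}(i) for a singular equation with Gaussian noise.

\subsection{Conclusion and Outlook}

Regulation changes the law of the genealogy without changing its null sets on bounded
time intervals. We have no formula for the density of $\P^\gamma$ with respect to
$\P^0$. We also do not treat the whole plane, three dimensions, multiple mergers, or
death rates that are nonlinear in the density. The stability theorem,
Theorem~\ref{thm:stable}, makes no use of the dimension or of the form
\eqref{eq:rates}, and may be of use in some of these problems.

\subsection{Structure}

Section~\ref{sec:setup} introduces Moran models with general death rates.
Section~\ref{sec:proofs} proves the stability theorem, applies it to compare ranges
$\eps$ and $2\eps$, and deduces the three theorems. The density bounds are proved in
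the Appendix.

\section{Setup}\label{sec:setup}

The total variation distance is $\|P-Q\|=\sup_A|P(A)-Q(A)|$. For $u,v\in\R^N$ put
$\bar u=\frac1N\sum_ju_j$ and $\Cov(u,v)=\overline{uv}-\bar u\bar v$. We fix
\[
 \delta=10^{-4},\qquad \kappa=1/10 .
\]
Constants $c,C>0$ may depend on $\gamma$, the kernels and the time horizon, but not
on $N$, the range or the initial state. Ranges are always small, and at least
$N^{-1/2}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails
with probability at most $C_b\eps^b$ for every $b$. We use Bernstein's inequality
\cite[Appendix B]{SW}: a martingale started at zero, with jumps at most $b$ and
predictable bracket at most $v$, satisfies
\begin{equation}\label{eq:bernstein}
 \P\big(\textstyle\sup_t|M_t|\ge x\big)\le2\exp\big(-x^2/(2v+2bx)\big).
\end{equation}

\subsection{Moran Models with Records}

The \emph{record} of an individual is its ancestral path since some initial time. We
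adjoin one further record $\dagger$, which is located at the origin, never changes,
and is inherited like any other. A \emph{state} is a vector $\xi=(y_1,\dots,y_N)$ of
records. We write $\xi^{j\leftarrow z}$ for $\xi$ with $y_j$ replaced by $z$, and
$|\xi-\xi'|$ for the number of labels at which two states differ.

A family of \emph{rates} consists of bounded measurable functions $w_j(t,\xi)\ge0$
that commute with relabelling. In the model with rates $w$, label $j$ takes over the
record of $i$ at rate $1+w_j/N$. The \emph{neutral} model has $w=0$. Let
$\law^w_T(\xi)$ be the law of the unordered collection of records after time $T$,
started from $\xi$. We write $\law^0_T$ in the neutral case, and $\law^\eps_T$ for the
rates \eqref{eq:rates}.

\begin{definition}
For $L\ge1$, the rates $w$ are \emph{$L$-admissible} if $w_j\le L$ and
\[
 \sum_j|w_j(t,\xi)-w_j(t,\xi')|\le L\,|\xi-\xi'| .
\]
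\end{definition}

Such a model has a graphical construction. Each label has a Brownian motion, which
drives the record that occupies it. \emph{Neutral arrows} $i\to j$ appear at rate
one. \emph{Selective arrows} $i\to j$ appear at rate $L/N$, carry a uniform variable
in $[0,L]$, and are used only if that variable is below $w_j$. The \emph{neutral line}
of a label is traced backwards along neutral arrows alone. The \emph{neutral family}
of $j$ over a time interval is the set of labels at its end whose neutral lines start
at $j$.

\subsection{Elementary Estimates}

Over an interval of length $r$, the size of a neutral family has mean one and second
moment at most $1+2Nr$. The number of non-empty families has mean at most $1+1/r$.
Both facts follow from the merger of neutral lines at rate two per pair.

The neutral model forgets its initial state, uniformly in $N$. Indeed, the whole
population has a single ancestor $S\ge1$ time units earlier, except with probability
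$1/S$. If the model has run for $S$ more units before that, this ancestor's location
is uniform up to an error $C\e^{-cS}$. Consequently:
\begin{equation}\label{eq:mix}
 \parbox{0.85\textwidth}{after a neutral run of length $T+2S$, the ancestry over the
 last $T$ time units is within $C/S$ of its stationary neutral law.}
\end{equation}
For fixed $N$ and $\eps$ there are no selective arrows in a given interval with
positive probability. So Doeblin's condition holds, and the regulated model has a
unique stationary regime. We denote the stationary law of $X$ by $\pi^{N,\eps}$.

Suppose two families of rates satisfy $|w_j-w'_j|\le b$ on an interval of length $t$.
Observe the motions and replacement events, but not which kind of arrow caused them.
There are fewer than $N^2$ intensities, all at least one, and each changes by at most
$b/N$. Hence the two laws have
\begin{equation}\label{eq:entropy}
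 \text{relative entropy at most }b^2t,\qquad
 \text{total variation distance at most }b\sqrt t .
\end{equation}
If the bound on $|w_j-w_j'|$ fails with probability $\theta$ under one of the laws,
stopping gives a distance of at most $2b\sqrt t+\theta$.

\subsection{Density Bounds}

For a state $\xi$ with empirical measure $X$, put
\[
 \rho_\eta(\xi)=\|P_{\eta^2}X\|_\infty .
\]
This decreases in $\eta$. Moreover $\rho_\eta\le C\rho_{2\eta}$ and
$k_\eps*X\le C\rho_\eps$. Write $\ell=\log^2(1/\eps)$.

\begin{lemma}\label{lem:density}
\begin{enumerate}
\item Let $\ell^5\le R\le\eps^{-3}$ and $\rho_\eps(\xi_0)\le R$. In the neutral model,
and in the regulated model of range $\eps$, w.o.p.\ $\rho_\eps(\xi_t)\le CR$ for all
$t\le T$.
\item In the regulated model of range $\eps$, from any initial state, w.o.p.\
$\rho_\eps(\xi_t)\le\eps^{-\delta/2}$ for all $t\in[\eps^{\delta/8},1]$.
\end{enumerate}
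\end{lemma}

The proof is in Appendix~\ref{app}.

\section{Proofs}\label{sec:proofs}

\subsection{Stability of Genealogies}

Throughout this subsection $w$ is $L$-admissible, and constants are absolute. We first
show that changing a few records is likely to leave no trace at all.

\begin{lemma}\label{lem:couple}
Run two copies of the model with the same graphical construction, and let
$D_t=|\xi_t-\xi'_t|$. Then $\E D_t\le\e^{2Lt}D_0$ and
$\P(D_t>0)\le(16L+8/t)D_0/N$.
\end{lemma}

\begin{proof}
Neutral arrows change $D$ by $+1$ and by $-1$, each at rate $D(N-D)$. A selective
arrow creates a difference only if it starts at a label where the copies differ, or is
used in just one copy. Each happens at rate at most $LD$. This gives the first bound.

Let $\lambda_0=(8L+4/t)/N$, which we may assume is below one, and let
$\lambda'=N\lambda^2/4$. Then $\lambda$ reaches one before time $t$. While $D\le N/2$,
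the drift of $1-\e^{-\lambda D}$ is at most
\[
 D\e^{-\lambda D}\big(\lambda'+2L\lambda-N\lambda^2/2\big)\le0 .
\]
Stop when $\lambda=1$ or $D>N/2$. At that time $1-\e^{-\lambda D}\ge1/2$ unless $D=0$.
As zero is absorbing, $\P(D_t>0)\le2\lambda_0D_0$.
\end{proof}

Call a function of the state \emph{$\Lambda$-Lipschitz} if it changes by at most
$\Lambda/N$ when one record is changed. After a short time, such a function becomes
nearly additive in the changes.

To state this, fix a state $\xi$, a set $B$ of labels and records $z_a$, $a\in B$. Let
$\xi^B$ be $\xi$ with $y_a$ replaced by $z_a$ for all $a\in B$, and write
$\xi^a=\xi^{\{a\}}$. Run the model for time $r$ from all these states with the same
graphical construction. Let $A_a$ be the neutral family of $a$. Define
$\widehat\xi^{\,B}_r$ from $\xi_r$ by giving each label in $A_a$, $a\in B$, the record
$z_a$ continued by the Brownian increments along its neutral line.

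\begin{lemma}\label{lem:additive}
Let $r\le1/L$. Then
\begin{equation}\label{eq:freeze}
 \E\,|\xi^B_r-\widehat\xi^{\,B}_r|\le CLr|B| .
\end{equation}
If $V$ is $\Lambda$-Lipschitz and $U(\xi)=\E V(\xi_r)$, then
\begin{equation}\label{eq:additive}
 \Big|U(\xi^B)-U(\xi)-\sum_{a\in B}\big(U(\xi^a)-U(\xi)\big)\Big|
 \le\frac{C\Lambda|B|}N\Big(Lr+\frac{|B|}{Nr}\Big).
\end{equation}
\end{lemma}

\begin{proof}
A label in $\bigcup_{a\in B}A_a$ contributes to \eqref{eq:freeze} only if a selective
arrow points at its neutral line. The mean number of these is at most $Lr|B|$. Any
other label contributes only if a selective arrow created a difference between $\xi^B$
and $\xi$ on its neutral line. By the proof of Lemma~\ref{lem:couple}, the mean number
of such creations is at most $2Lr\e^2|B|$. Each has a neutral family of conditional
mean size one. This proves \eqref{eq:freeze}.

By \eqref{eq:freeze}, up to $C\Lambda Lr|B|/N$ the expression in \eqref{eq:additive} is
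the mean of
\[
 V(\widehat\xi^{\,B}_r)-V(\xi_r)-\sum_{a\in B}\big(V(\widehat\xi^{\,a}_r)-V(\xi_r)\big).
\]
This vanishes if at most one $A_a$, $a\in B$, is non-empty. So it is bounded in
absolute value by
\[
 \frac{2\Lambda}N\sum_{a\ne b\in B}|A_a|\,\mathbf 1_{\{A_b\ne\emptyset\}} .
\]
The same sum over all pairs of labels is at most $N$ times the number of non-empty
families. By symmetry, each term has mean at most $(1+1/r)/(N-1)$.
\end{proof}

Now let $w'$ be a second $L$-admissible family, and put
$c_j=(w'_j-w_j)-\overline{(w'-w)}$. Fix $h>0$ and run the \emph{neutral} model from
state $\xi$ on $[t,t+h]$. Let $\alpha(s)$ be the label at time $s$ of the ancestor of
an individual chosen uniformly at time $t+h$. Define the \emph{defect}
\[
 \mathfrak d(t,\xi)=\E\,\Big|\frac1h\int_t^{t+h}c_{\alpha(s)}(s,\xi_s)\dd s\Big| .
\]

\begin{theorem}\label{thm:stable}
Let $1/N\le h\le\min(L^{-2},1/16)$, and let $\E'$ refer to the model with rates $w'$
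started from $\xi$. Then
\[
 \|\law^w_T(\xi)-\law^{w'}_T(\xi)\|\le
 CT\big(L+h^{-1/4}\big)\Big(\sup_{t\le T}\E'\mathfrak d(t,\xi_t)+L^2h^{1/2}\Big)
 +CLh^{1/8}.
\]
\end{theorem}

\begin{proof}
Let $\Phi$ be a symmetric measurable function of the state at time $T$, with values in
$[0,1]$. Let $U_s(\xi)$ be its mean in the model with rates $w$, started from $\xi$ at
time $s$. We must bound $\E'U_T(\xi_T)-U_0(\xi)$.

Put $\tau=h^{1/4}$ and $r=h^{1/2}$. Divide $[0,T]$ into blocks of length $h$ contained
in $[0,T-\tau]$, and a final interval of length at most $2\tau$. By
\eqref{eq:entropy}, the final interval contributes at most $CLh^{1/8}$. For $s$ in a
block, Lemma~\ref{lem:couple} shows that $U_s$ and $U_{s+r}$ are $\Lambda$-Lipschitz
with $\Lambda=C(L+1/\tau)$. So \eqref{eq:additive} applies to $U_s$.

Consider a block $[t,t+h]$ and condition on $\xi_t$. The two models differ by bounded
jump rates. By Duhamel's formula the block contributes
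\begin{equation}\label{eq:duhamel}
 \int_t^{t+h}\E'\sum_{i,j}\frac{w'_j-w_j}N
 \Big(U_s(\xi_s^{j\leftarrow y_i})-U_s(\xi_s)\Big)\dd s .
\end{equation}

\emph{Step 1: the value of an individual.} Put
$v_j(s)=U_s(\xi_s)-U_s(\xi_s^{j\leftarrow\dagger})$, so that $|v_j|\le\Lambda/N$.
Display only the coordinates $i$ and $j$. Applying \eqref{eq:additive} with
$B=\{i,j\}$, and using $1/(Nr)\le r$, we get
\[
 U_s(y_i,y_i)-U_s(y_i,\dagger)=U_s(y_j,y_i)-U_s(y_j,\dagger)+O(\Lambda Lr/N).
\]
The difference on the right is $v_i(s)$, because $U_s$ is symmetric. Therefore
\[
 U_s(\xi_s^{j\leftarrow y_i})-U_s(\xi_s)=v_i(s)-v_j(s)+O(\Lambda Lr/N),
\]
and the double sum in \eqref{eq:duhamel} equals
$-\sum_jc_j(s)v_j(s)+O(\Lambda L^2r)$.

\emph{Step 2: transport to the end of the block.} Continue from time $s$ with rates
$w$, and let $B_j$ be the neutral family of $j$ over $[s,t+h]$. By \eqref{eq:freeze},
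replacing $y_j$ by $\dagger$ at time $s$ has the same mean effect on $U_{t+h}$ as
replacing the records in $B_j$ by $\dagger$ at time $t+h$, up to $O(\Lambda Lh/N)$.
Apply \eqref{eq:additive} to $U_{t+h}$ with $B=B_j$. Since $\E|B_j|=1$ and
$\E|B_j|^2\le3Nh$,
\[
 v_j(s)=\E\Big[\sum_{a\in B_j}v_a(t+h)\Bigm|\xi_s\Big]+O(\Lambda Lr/N).
\]
Let $\alpha(a,s)$ be the true ancestor at time $s$ of label $a$ at time $t+h$. It lies
on the neutral line of $a$ except with probability $Lh$. Hence
\begin{equation}\label{eq:transport}
 \sum_jc_j(s)v_j(s)=\E\Big[\sum_ac_{\alpha(a,s)}(s)\,v_a(t+h)\Bigm|\xi_s\Big]
 +O(\Lambda L^2r).
\end{equation}

\emph{Step 3: averaging.} The sum inside the expectation in \eqref{eq:transport} is
bounded by $2L\Lambda$, and is a function of the motions and replacement events. In
\eqref{eq:duhamel} it is integrated against the model with rates $w'$ before $s$ and
$w$ after $s$. By \eqref{eq:entropy} we may use the neutral model instead, at a cost
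$O(\Lambda L^2r)$. The law then no longer depends on $s$, so we can integrate over $s$
first. As $|v_a|\le\Lambda/N$, the absolute value of \eqref{eq:duhamel} is at most
\[
 \Lambda h\big(\mathfrak d(t,\xi_t)+CL^2r\big).
\]
Summing over the blocks finishes the proof.
\end{proof}

\subsection{Changing the Range of Competition}

\begin{proposition}\label{prop:range}
Let $k,k'$ be kernels, $\eps\le\eps'\le2\eps$, and $\rho_\eps(\xi)\le\eps^{-2\delta}$.
Then the laws $\law_T(\xi)$ of the regulated models built from $k_\eps$ and
$k'_{\eps'}$ are within $C\eps^\kappa$ of each other.
\end{proposition}

\begin{proof}
Cap both families of rates at $L=\eps^{-3\delta}$. By Lemma~\ref{lem:density}(i),
w.o.p.\ this changes neither process.

The capped rates are $CL$-admissible. To see this, move one individual $i$. The rate
of $j\ne i$ changes by at most $C/(N\eps^2)$. It changes only if $j$ is within $C\eps$
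of the old or the new location of $i$, and is below the cap in one of the two states.
Since $k(0)>0$, a square of side $c\eps$ that contains an individual below the cap
contains at most $CLN\eps^2$ individuals. So at most $CLN\eps^2$ labels are affected.

We apply Theorem~\ref{thm:stable} with $h=\eps$. At each time $t\le T$ we have
$\rho_\eps(\xi_t)\le C\eps^{-2\delta}$ w.o.p., so it suffices to bound the defect at
such states. During the neutral run that defines the defect, w.o.p.\ the caps are not
reached and $\rho_\eps\le L$. Uncapped rates are at most $C\eps^{-2}$, so we may
disregard the caps when taking expectations.

The function $J=\gamma(k'_{\eps'}-k_\eps)$ is even and has integral zero. Taylor
expansion gives
\begin{equation}\label{eq:taylor}
 |P_{2u}J|\le C(\eps^2/u)\,p_{Cu},\qquad u\ge\eps^2 .
\end{equation}
Define
\[
 b=\frac{J(0)}N+\Big(1-\frac1N\Big)\int_0^\infty2\e^{-2v}P_{2v}J(0)\dd v,
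 \qquad G_j=w'_j-w_j-b .
\]
Then $|b|\le C$, $|G_j|\le CL$ and $c_j=G_j-\bar G$.

Let $s<s'=s+u$ lie in the block, with $u\ge\eps^2$. The label $\alpha(s')$ is uniform
and independent of the evolution up to time $s'$. The lineage of any other label merges
with it at rate two. If the two have not merged by time $s$, their ancestors form a
uniform pair of distinct labels. So, given the evolution up to $s$ and given
$\alpha(s)=j$, the mean of $J*X_{s'}$ at the individual $\alpha(s')$ is
\[
 \frac{J(0)}N+\Big(1-\frac1N\Big)\int_0^u2\e^{-2v}P_{2v}J(0)\dd v
 +\frac{\e^{-2u}}N\sum_{i\ne j}P_{2u}J\big(x_j(s)-x_i(s)\big).
\]
By \eqref{eq:taylor}, this differs from $b$ by at most $C\rho_\eps(\xi_s)\eps^2/u$.
Averaging over $j$ gives the same bound for the conditional mean of $\bar G(s')$.
Hence
\[
 \big|\E\,G_{\alpha(s)}(s)G_{\alpha(s')}(s')\big|+\big|\E\,\bar G(s)\bar G(s')\big|
 \le CL^2\min(1,\eps^2/u),
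\]
which is trivially true for $u<\eps^2$ as well. Integrating over $s$ and $s'$ gives
$\mathfrak d\le CL(\eps\log(1/\eps))^{1/2}$. The bound in Theorem~\ref{thm:stable} is
then $O(\eps^{1/8-3\delta})$.
\end{proof}

Note that the constant $b$ played no role. The diverging mortality caused by close
relatives is, after averaging in time, the same for all lineages. In a population of
constant size it therefore cancels.

For $\eps\le\eps_0$ and $\beta>0$, define a set of states by
\[
 \good_\beta(\eps,\eps_0)=\{\xi:\rho_\eta(\xi)\le\eta^{-\beta}
 \text{ for all }\eta\in[\eps,\eps_0]\}.
\]
Summing Proposition~\ref{prop:range} over dyadic ranges gives
\begin{equation}\label{eq:chain}
 \|\law^\eps_T(\xi)-\law^{\eps_0}_T(\xi)\|\le C\eps_0^\kappa,
 \qquad\xi\in\good_{2\delta}(\eps,\eps_0).
\end{equation}
The two models may use different kernels, and $C$ is uniform over bounded $T$. The
next lemma shows that \eqref{eq:chain} can be used at stationarity.

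\begin{lemma}\label{lem:good}
We have $\pi^{N,\eps}\big(\good_\delta(\eps,\eps_0)\big)\ge1-C\eps_0^\kappa$.
\end{lemma}

\begin{proof}
Put $\eta_i=2^i\eps$, and fix $n$ with $\eta_n\le\eps_0$. Consider the stationary
model on $[0,1]$. Successively for $i=0,\dots,n-1$, let the model of range $\eta_i$
run for time $\eta_i^{\delta/8}$, and then use range $\eta_{i+1}$ for all the remaining
time. By Lemma~\ref{lem:density}(ii) and Proposition~\ref{prop:range}, the $i$th change
alters the law at time one by at most $C\eta_i^\kappa$. For small $\eps_0$ the waiting
times sum to less than $1/2$. The model of range $\eta_n$ then runs for time at least
$1/2$, and Lemma~\ref{lem:density}(ii) gives
\[
 \pi^{N,\eps}\big(\rho_{\eta_n}>\eta_n^{-\delta/2}\big)\le C\eta_n^\kappa .
\]
Sum over $n$, and use that $\rho_\eta$ decreases in $\eta$.
\end{proof}

\subsection{Comparison with the Neutral Model}

Over a time of order one the regulated model need not be close to the neutral model.
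However, it can imitate almost any neutral behaviour, with a probability that does not
depend on $N$ or $\eps$.

\begin{lemma}\label{lem:minor}
For $T>0$ and small $\eps_0$ there is $p=p(\eps_0,T)>0$ such that the following holds
for all $\eps\le\eps_0$ and $\xi\in\good_\delta(\eps,\eps_0)$. There is a measure $Q$
of mass at least $1-C\eps_0^{\kappa/2}$ with
\[
 Q\le\law^0_T(\xi)\qquad\text{and}\qquad p\,Q\le\law^\eps_T(\xi).
\]
\end{lemma}

\begin{proof}
Let $n=\lceil\eps_0^{-\kappa/2}\rceil$, $\tau=T/n$ and $L=\eps_0^{-3\delta}$. Let
$\xi'\in\good_{2\delta}(\eps,\eps_0)$. By \eqref{eq:chain} and
Lemma~\ref{lem:density}(i), $\law^\eps_\tau(\xi')$ is within $C\eps_0^\kappa$ of the law
with range $\eps_0$ and rates capped at $L$.

The log-likelihood ratio of this capped model with respect to the neutral model is
\[
 \sum_{\text{events }i\to j}\log(1+w_j/N)-\int_0^\tau\sum_{i\ne j}\frac{w_j}N\dd s .
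\]
Under the neutral law it is the sum of a drift term, which is at least $-L^2\tau$, and
a martingale with bracket at most $L^2\tau$ and jumps at most $L/N$. Both bounds are at
most positive powers of $\eps_0$. By \eqref{eq:bernstein}, the likelihood ratio exceeds
$1/2$ except with probability $C\eps_0^\kappa$. It follows that the measure
\[
 q(\xi')=\law^0_\tau(\xi')\wedge2\law^\eps_\tau(\xi')
\]
has mass at least $1-C\eps_0^\kappa$. Put $q(\xi')=0$ for all other states, and let $Q$
be the $n$-fold composition of $q$, started from $\xi$. The two inequalities hold with
$p=2^{-n}$.

Apply Lemma~\ref{lem:density}(i) at each dyadic scale between $\eps$ and $\eps_0$. It
shows that the neutral model started from $\xi$ stays in $\good_{2\delta}(\eps,\eps_0)$
up to time $T$, except with probability $C\eps_0^\kappa$. So $Q$ has mass at least
$1-C(n+1)\eps_0^\kappa$.
\end{proof}

Fix $T_0$ so large that, in the neutral model, two things hold for every $N$. The laws
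of $X_{T_0}$ from any two initial states are within $1/4$, and with probability at
least $3/4$ all records at time $T_0$ share an initial segment. This is possible by
\eqref{eq:mix} and its proof. For small $\eps_0$ and $p=p(\eps_0,T_0)$,
Lemma~\ref{lem:minor} has the following consequences for the regulated model of any
range $\eps\le\eps_0$.
\begin{enumerate}[label=(\alph*)]
\item From any two states in $\good_\delta(\eps,\eps_0)$, the laws of $X_{T_0}$ are
within $1-p/2$.
\item From any state in $\good_\delta(\eps,\eps_0)$, with probability at least $p/2$
the population at time $T_0$ descends from a single initial individual.
\end{enumerate}

\subsection{Construction of the Coalescent}

\begin{lemma}\label{lem:fixed}
Fix $\eps$, $n$ and $T$. As $N\to\infty$, the law of $(Y^1_t,\dots,Y^n_t)_{t\le T}$
under $\P^{N,\eps}$ converges in total variation. The limits are the marginals of an
exchangeable law $\P^{\infty,\eps}$ on $C([0,\infty),E)^\N$.
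\end{lemma}

\begin{proof}
We realise the competition as follows. At rate $\gamma\|k_\eps\|_\infty$, label $j$
picks labels $i$ and $l$ independently and uniformly. It is then replaced by an
offspring of $i$ with probability $k_\eps(x_j-x_l)/\|k_\eps\|_\infty$.

Trace backwards all labels that can influence the sample. Each pair of them merges at
rate two, and each adds the two labels it picks. Stop at the first time after $T$ at
which one label remains. By translation invariance its location is uniform, and it is
independent of the graph traced so far. The ancestry of the sample is a function of
this location, the graph, the Brownian motions along its edges and the acceptance
variables. That function does not depend on $N$.

Now consider the graph in which the added labels are always new. It has linear
branching and quadratic merger rates, so it stops after finitely many events. The graph
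for finite $N$ can thus be coupled to agree with it with probability tending to one.
The limits are consistent in $n$ and $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first compare stationary laws. Let $N^{-1/2}\le\eps\le\eps'\le\eps_0$, and put
$\pi=\pi^{N,\eps}$ and $\pi'=\pi^{N,\eps'}$, possibly for different kernels. Let
$\mathsf P$ be the transition kernel of $X$ over time $T_0$ at range $\eps'$. By
Lemma~\ref{lem:good} and \eqref{eq:chain},
\[
 \|\pi-\pi\mathsf P\|\le C(\eps')^\kappa .
\]
Both $\pi$ and $\pi'$ give mass at least $1-\theta$ to $\good_\delta(\eps',\eps_0)$,
where $\theta=C\eps_0^\kappa$. Write $\pi-\pi'=D(\nu-\nu')$ with $D=\|\pi-\pi'\|$ and
mutually singular probability measures $\nu,\nu'$. If $D\ge4\theta$, then $\nu$ and
$\nu'$ give mass at least $3/4$ to $\good_\delta(\eps',\eps_0)$. By (a), we then have
$\|\nu\mathsf P-\nu'\mathsf P\|\le1-p/4$, so $D\le C(\eps')^\kappa+(1-p/4)D$. In
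either case,
\[
 D\le C\eps_0^\kappa+C(\eps')^\kappa/p(\eps_0,T_0).
\]

Start the two models at time $-T$, and apply Lemma~\ref{lem:good} and \eqref{eq:chain}
again. Letting $\eps'\to0$ and then $\eps_0\to0$, we find a function $\omega$ with
$\omega(0+)=0$ such that
\begin{equation}\label{eq:cauchy}
 \|\P^{N,\eps}-\P^{N,\eps'}\|_T\le\omega(\eps')\qquad
 \text{whenever }N^{-1/2}\le\eps\le\eps'.
\end{equation}
Here $\|\cdot\|_T$ refers to all lineages on $[0,T]$. Their order may be included,
because both laws are exchangeable.

Restrict \eqref{eq:cauchy} to $n$ lineages, let $N\to\infty$, and take the supremum
over $n$. This gives $\|\P^{\infty,\eps}-\P^{\infty,\eps'}\|_T\le\omega(\eps')$. So
$\P^{\infty,\eps}$ converges in $\|\cdot\|_T$ for every $T$, and the limits define a law
$\P^\gamma$ that does not depend on the kernel. Finally, on $n$ lineages,
\[
 \|\P^{N,\eps}-\P^\gamma\|_T\le2\omega(\eps')+\|\P^{N,\eps'}-\P^{\infty,\eps'}\|_T .
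\]
For fixed $\eps'$ the last term tends to zero as $N\to\infty$, by
Lemma~\ref{lem:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
(i) We first show that $\P^0\ll\P^\gamma$ on $[0,T]$. Given $\theta>0$, choose $S$ with
error at most $\theta/2$ in \eqref{eq:mix}. Apply Lemmas~\ref{lem:good}
and~\ref{lem:minor} with horizon $T+2S$ and sufficiently small $\eps_0$. Passing to the
limit, we obtain $p>0$ such that
\[
 \P^\gamma(A)\ge p\,\big(\P^0(A)-\theta\big)
\]
for every event $A$ that depends on finitely many lineages on $[0,T]$. As $p$ does not
depend on their number, the inequality extends to all events on $[0,T]$. Hence
$\P^\gamma(A)=0$ implies $\P^0(A)\le\theta$ for every $\theta>0$.

For the converse it suffices to show that $\P^{\infty,\eps}\ll\P^0$ on $[0,T]$, because
$\P^\gamma$ is a limit of these laws in total variation. Start from $\pi^{N,\eps}$ at
time $-T-1$, but use the neutral dynamics. By Lemma~\ref{lem:fixed}, the ancestry of
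each finite sample converges as $N\to\infty$. Call the limiting law $\mathbb Q$. The
entropy bound \eqref{eq:entropy} with $b=\gamma\|k_\eps\|_\infty$ is uniform in $N$ and
in the sample size. By lower semicontinuity of relative entropy,
$\P^{\infty,\eps}\ll\mathbb Q$ on $[0,T]$.

Under both $\mathbb Q$ and $\P^0$, the genealogy on $[0,T]$ is Kingman's, and it has
finitely many ancestors at time $-T$. Given the genealogy and the locations of these
ancestors, the paths have the same law under both. The locations have a conditional
density under both, and it is almost everywhere positive under $\P^0$. So
$\mathbb Q\ll\P^0$ on $[0,T]$.

(ii) Consider the stationary model at the times $-iT_0$, $1\le i\le n$. By
Lemma~\ref{lem:good} and Markov's inequality, it is in $\good_\delta(\eps,\eps_0)$ at
half of them or more, except with probability $C\eps_0^\kappa$. By (b) and the Markov
property, the population at time zero has a single ancestor at time $-nT_0$, except
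with probability
\[
 C\eps_0^\kappa+(1-p/2)^{n/2}.
\]
The bound is uniform in $N$ and $\eps\le\eps_0$, so it passes to $\P^\gamma$. Let
$n\to\infty$ and then $\eps_0\to0$.
\end{proof}

\subsection{The Motion of a Lineage}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Put $t'=\sqrt t$, $\eps_1=t^{100}$ and $R=\eps_1^{-\delta}=t^{-1/100}$. Consider
$\P^{N,\eps}$ with $\eps\le\eps_1$. All error terms below are uniform in $\eps$ and
$N\ge\eps^{-2}$. By Lemma~\ref{lem:good} and \eqref{eq:chain}, at a cost $O(t^{10})$ we
may assume that $\rho_{\eps_1}\le R$ at time $-t'$, and that the range is $\eps_1$ from
then on. We condition on the state at time $-t'$.

For $0\le s\le t$, let $y_j$ be the record of label $j$ at time $s-t$, and put
\[
 F_j(s)=\e^{|m|^2s/2}\cos\big(m\cdot(y_j(s-t)-y_j(-t))\big).
\]
Along a Brownian path this is a martingale bounded by two. Therefore
\begin{equation}\label{eq:price}
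 \E\bar F(t)=1-\int_0^t\E\Cov\big(w,F(s)\big)\dd s,
\end{equation}
with $w$ evaluated at time $s-t$. By Lemma~\ref{lem:density}(i), $w\le CR$ w.o.p., and
the same is true in the neutral model. By \eqref{eq:entropy}, we may compute the mean
covariance under the neutral dynamics on $[-t',0]$, with error $O(R^2\sqrt{t'})=o(1)$.
Under those dynamics $\bar F-1$ is a martingale with variance $O(t)$. So we may replace
the covariance by $\overline{w(F-1)}$, again with error $o(1)$.

Let $u=t'-t+s$ be the time elapsed since $-t'$. For $q\in2\pi\Z^2$, let $\hat k(q)$ and
$\hat X(q)$ be the Fourier coefficients of $k_{\eps_1}$ and $X_{-t'}$, and put
\[
 \Psi(q,v)=\e^{-|q|^2v}\big(\cosh((q\cdot m)(v\wedge s))-1\big).
\]
Decompose $w_j$ into the contributions of the competitors of $j$, and condition on the
time $v$ back to their common ancestor. A Gaussian computation shows that the neutral
mean of $\overline{w(F-1)}$ is $\gamma(1-1/N)$ times
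\begin{equation}\label{eq:pair}
 \int_0^u2\e^{-2v}\sum_q\hat k(q)\Psi(q,v)\dd v
 +\e^{-2u}\sum_q\frac{N|\hat X(q)|^2-1}{N-1}\,\hat k(q)\Psi(q,u).
\end{equation}
Since $|m|^2s\le1$, we have
\[
 0\le\Psi(q,v)\le C|q|^2|m|^2(v\wedge s)^2\e^{-|q|^2v/2}.
\]
In particular $\Psi(q,u)\le C(t/t')\e^{-|q|^2u/4}$. Also
$\sum_q|\hat X(q)|^2\e^{-|q|^2u/4}\le R$. So the second term in \eqref{eq:pair} is
$o(1)$.

In the first term we use $0\le1-\hat k(q)\le C\min(1,\eps_1^2|q|^2)$. Replacing
$\hat k$ by one costs at most $C|m|^2\int_0^u\min(1,\eps_1^2/v)\dd v=o(1)$. By Poisson
summation, for $|a|^2\le v\le1$,
\[
 \sum_q\e^{-|q|^2v}\cosh(q\cdot a)=\frac1{4\pi v}\Big(\e^{|a|^2/4v}+O(\e^{-1/4v})\Big).
\]
Hence, uniformly in $s\le t$, the expression \eqref{eq:pair} equals
\[
 \int_0^\infty\frac{\e^{|m|^2(v\wedge s)^2/4v}-1}{2\pi v}\dd v+o(1)
 =\frac1\pi\int_0^{|m|^2s/4}\frac{\e^z-1}z\dd z+o(1).
\]
Insert this into \eqref{eq:price}, and let $\eps\to0$. This proves
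\eqref{eq:expansion}.

By translation invariance, for each fixed $t$ the location $Y^1_t$ is uniform and
independent of all the increments of $Y^1$. If $Y^1$ were Markov, its lift to $\R^2$
would therefore have independent increments. Being continuous, its increments would be
Gaussian. They have mean zero by the symmetry $x\mapsto-x$, and their quadratic
variation is that of standard Brownian motion by Theorem~\ref{thm:equiv}(i). So $Y^1$
would be a standard Brownian motion, which contradicts \eqref{eq:expansion}.
\end{proof}

\appendix
\section{Density Bounds (Lemma~\ref{lem:density})}\label{app}

It suffices to take $T=1$ in (i), and to iterate. Write $\rho_t=\rho_\eps(\xi_t)$. We
identify a function $\varphi$ on $E$ with the vector $(\varphi(x_j))_j$. For smooth
$\varphi$,
\[
 \dd X_t(\varphi)=X_t(\tfrac12\Delta\varphi)\dd t-\Cov(w,\varphi)\dd t+\dd M_t(\varphi).
\]
The martingale $M(\varphi)$ has jumps at most $2\|\varphi\|_\infty/N$. Since
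$w_j\le C\eps^{-2}\le CN$, its bracket grows at rate at most
$CX_t(\varphi^2)+X_t(|\nabla\varphi|^2)/N$. For deterministic $\beta\in[0,\eps^{-4}]$
and $t\ge t_1$ we obtain the mild form
\begin{equation}\label{eq:mild}
 X_t=\e^{-\beta(t-t_1)}P_{t-t_1}X_{t_1}
 +\int_{t_1}^t\e^{-\beta(t-s)}P_{t-s}\big[(\beta+\bar w-w)X_s\big]\dd s+Z_t,
\end{equation}
where $Z_t=\int_{t_1}^t\e^{-\beta(t-s)}P_{t-s}\dd M_s$. Let $R'=C_1R$, with $C_1$ to be
chosen, and let $\zeta=\inf\{t:\rho_t>R'\}$.

\emph{Step 1: the noise.} We claim that w.o.p., for all $t\in[t_1,\zeta\wedge1]$,
\begin{equation}\label{eq:noise}
 \|P_{\eps^2}Z_t\|_\infty+\|k_\eps*Z_t\|_\infty\le\ell\sqrt{R'},
 \qquad|\hat Z_t(q)|\le\ell\quad\text{for }|q|\le\eps^{-3}.
\end{equation}
Fix $(t,x)$ and $f\in\{p_{\eps^2},k_\eps\}$. The test function
$\varphi_s=\e^{-\beta(t-s)}P_{t-s}f(x-\cdot)$ satisfies
\[
 |\varphi_s|+\eps|\nabla\varphi_s|\le Cp_{2(\eps^2+t-s)}(x-\cdot).
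\]
Up to time $\zeta$, the martingale $\int\dd M_s(\varphi_s)$ thus has jumps at most $C$
and bracket at most $CR'\log(1/\eps)$. For a Fourier mode, both are at most $C$.

Apply \eqref{eq:bernstein}, and take a union bound over the modes and over a grid of
mesh $\eps^{20}$ in $(t,x)$. This gives \eqref{eq:noise} with half the right-hand sides,
at grid points $x$, for $\e^{-\beta(t^+-t)}P_{t^+-t}Z_t$, where $t^+$ is the next grid
time after $t$. By \eqref{eq:mild}, $Z_t$ is a signed measure of total variation at most
$C\eps^{-2}$. So removing the grid changes each quantity by $o(1)$, and the claim
follows.

In the neutral model, \eqref{eq:mild} with $\beta=t_1=0$ now gives
$\rho_t\le R+\ell\sqrt{R'}$ up to time $\zeta\wedge1$. This proves (i) in that case,
with $C_1=2$. From now on we consider the regulated model.

\emph{Step 2: the mean death rate.} Take $\beta=t_1=0$, and put $V=X-Z$ and
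\[
 \mathcal E=\langle V,k_\eps*V\rangle=\sum_q\hat k_\eps(q)|\hat V(q)|^2,\qquad
 \mathcal D=\sum_q|q|^2\hat k_\eps(q)|\hat V(q)|^2 .
\]
Recall that $0\le\hat k_\eps\le1$. The measure $V$ solves
$\partial_tV=\frac12\Delta V+(\bar w-w)X$, so
\[
 \mathcal E'=-\mathcal D-2\gamma\Cov(k_\eps*X-k_\eps*Z,\;k_\eps*X)
 \le-\mathcal D+\tfrac\gamma2\|k_\eps*Z\|_\infty^2 .
\]
Splitting the modes at $|q|=A\in[1,\eps^{-3}]$ and using \eqref{eq:noise} gives
$\mathcal E\le C_2\ell^2A^2+\mathcal D/A^2$. We always have $\mathcal E\le C\eps^{-6}$.
So if $\mathcal E\ge2C_2\ell^2$, we may choose $A^2=\mathcal E/(2C_2\ell^2)$, and obtain
\[
 \mathcal E'\le-c\,\mathcal E^2/\ell^2+C\ell^2R'.
\]
Moreover $\mathcal E_0\le CR$. Since $\langle Z,k_\eps*Z\rangle\ge0$, we also have
$\bar w\le\gamma(\mathcal E+2\|k_\eps*Z\|_\infty)$. Hence w.o.p.
\begin{equation}\label{eq:meanrate}
 \bar w_t\le C\min(R,\ell^2/t)+C\ell^2\sqrt{R'},\qquad t\le\zeta\wedge1 .
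\end{equation}

\emph{Step 3: the maximal density.} Partition $E$ into squares $Q$ of side comparable
to $\eps$, so small that $k_\eps*X\ge cX(Q)/|Q|$ on $Q$. Then
\[
 \int_Q(2\beta-w)^+\dd X\le X(Q)\big(2\beta-c\gamma X(Q)/|Q|\big)^+\le C\beta^2|Q| .
\]
For $u\ge\eps^2$ we have $\sum_Q|Q|\sup_Qp_u(x-\cdot)\le C$. So if $\bar w\le\beta$ on
$[t_1,t]$, then \eqref{eq:mild} and \eqref{eq:noise} give
\begin{equation}\label{eq:damp}
 \rho_t\le\e^{-\beta(t-t_1)}\rho_{t_1}+C\beta+\ell\sqrt{R'},\qquad t\le\zeta\wedge1 .
\end{equation}

As $R\ge\ell^5$, we have $\ell^2\sqrt{R'}=o(R)$. By \eqref{eq:meanrate} we may take
$t_1=0$ and $\beta=CR$. For small $\eps$ this yields $\rho_t\le C_3R$ up to time
$\zeta\wedge1$, with $C_3$ independent of $C_1$. With $C_1=2C_3$ we conclude that
$\zeta>1$ w.o.p., which proves (i).

By \eqref{eq:meanrate} we may also take $t_1=R^{-1/2}$ and $\beta=C\ell^2\sqrt R$ in
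\eqref{eq:damp}. Thus w.o.p.
\[
 \rho_t\le C\ell^2\sqrt R,\qquad 2R^{-1/2}\le t\le1 .
\]
Every state satisfies $\rho_\eps\le C\eps^{-2}$. Starting from this value of $R$, a
bounded number of iterations brings the bound below $\eps^{-\delta/2}$, and each takes
time at most $2\eps^{\delta/4}$. This proves (ii). \qed

\end{document}
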